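# A direct proof of the Kobayashi–Hitchin correspondence for good wild harmonic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Mochizuki's correspondence between good wild harmonic bundles and polystable good filtered $\lambda$-flat bundles with vanishing characteristic numbers. One explicit initial metric, built from derivatives of local sections, lets us solve the Hermitian–Einstein equation once, for the given filtration and in any dimension. The existence part also holds on compact Kähler manifolds.

## 1 Introduction

Fix a connected complex projective manifold $X$ of dimension $n$, a simple normal crossing hypersurface $H$, an ample line bundle $L$, and $\lambda\in\mathbb C$. Our purpose is to give a short proof of the main theorem of [M5].

**Theorem 1.1** (Mochizuki). *Prolongation by growth order gives an equivalence between:*

- *good wild harmonic bundles on $(X,H)$;*
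- *$\mu_L$-polystable good filtered $\lambda$-flat bundles $(\mathcal P_*\mathcal V,\mathbb D)$ on $(X,H)$ with*
$$\int_X c_1(\mathcal P_*\mathcal V)\,c_1(L)^{n-1}=0,\qquad \int_X \operatorname{ch}_2(\mathcal P_*\mathcal V)\,c_1(L)^{n-2}=0 .$$

The passage from the first class to the second, and the uniqueness of the metric, belong to the monograph [M3]. We quote them, as [M5] does. What has to be proved is the existence of the metric.

### 1.1 Earlier work

The compact case goes back to Simpson [S1] and Corlette [C]. Curves were treated by Simpson [S2] in the tame case, and by Sabbah [Sa] and Biquard–Boalch [BB] in the wild case. After work of Biquard [Bi], Jost–Zuo [JZ] and Li [L], Mochizuki settled the tame case in all dimensions [M1, M2]. He then proved the wild case, first for $\lambda=1$ [M3] and later for every $\lambda$ [M5].

The obstacle in higher dimension is that the nilpotent parts of the residues are not known to admit compatible model metrics. In [M5] the filtration is therefore perturbed to remove them, and the perturbed problems are solved on surfaces. The perturbation is undone by means of a Mehta–Ramanathan theorem and continuity theorems for harmonic metrics on curves. An induction on the dimension finishes the proof.

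Recently Jiang and Li [JL] treated regular parabolic Higgs sheaves on compact Kähler manifolds without restricting to curves. They also perturb the filtration. They then resolve the resulting sheaves and pass to a limit in both the weights and the Kähler form.

### 1.2 The present proof

We construct an initial metric for the unperturbed object. It is a weighted sum of squares of iterated covariant derivatives of local sections of $\mathcal V^\vee$, given by formula (4.3). It needs no weight filtrations and no compatibility among the residues. Its curvature is slightly unbounded for a Poincaré metric, but a scalar barrier absorbs this loss. As a result we need no perturbation, no restriction theorem, no theory on curves and no induction.

Several ideas are borrowed. Making an operator small by summing the norms of its powers is Rota's device [R]. Poincaré metrics are used for this problem in [Bi, JZ]. Exhaustion by Donaldson's Dirichlet problem [Do] is used in [M4] and, together with scalar barriers, in [JL]. The way stability enters, and the curvature identities, are Simpson's [S1], in the form for $\lambda$-connections given in [M2]. The new part is Section 4 and its use in Sections 5 and 6.

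## 2 Good filtered $\lambda$-flat bundles and wild harmonic bundles

From now on $(X,\omega_X)$ is a connected compact Kähler manifold, and $H_i$ are the irreducible components of $H$. In a chart we write $H=\{z_1\cdots z_l=0\}$ and number the components accordingly. We put $\xi_i=z_i\partial_{z_i}$ for $i\le l$ and $\xi_i=\partial_{z_i}$ for $i>l$. The definitions below are those of [M5, Section 2].

### 2.1 Filtered bundles

A filtered bundle $\mathcal P_*\mathcal V$ of rank $r$ is a locally free $\mathcal O_X(*H)$-module with lattices $\mathcal P_a\mathcal V$. Locally it has a *compatible frame* $v_1,\dots,v_r$ with weights $a_p\in(-1,0]^l$, meaning that
$$\mathcal P_b\mathcal V=\bigoplus_p\mathcal O\Big(\sum_i\lfloor b_i-a_{p,i}\rfloor H_i\Big)v_p .$$
Let $\operatorname{Gr}^i_b$, for $-1<b\le0$, be the graded pieces of $\mathcal P_0\mathcal V|_{H_i}$. Let $\operatorname{Gr}^C_{b,b'}$ be the bigraded pieces on a component $C$ of $H_i\cap H_j$. Then
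$$c_1(\mathcal P_*\mathcal V)=c_1(\mathcal P_0\mathcal V)-\sum_i b_i[H_i],\qquad b_i=\sum_b b\operatorname{rank}\operatorname{Gr}^i_b,$$
$$\begin{aligned}\operatorname{ch}_2(\mathcal P_*\mathcal V)={}&\operatorname{ch}_2(\mathcal P_0\mathcal V)-\sum_{i,b}b\,\iota_{i*}c_1(\operatorname{Gr}^i_b)+\frac12\sum_{i,b}b^2\operatorname{rank}\operatorname{Gr}^i_b\,[H_i]^2\\&+\frac12\sum_{i\ne j}\sum_{C,b,b'}bb'\operatorname{rank}\operatorname{Gr}^C_{b,b'}\,[C].\end{aligned}$$
The slope is $\mu=r^{-1}\int c_1(\mathcal P_*\mathcal V)\,\omega_X^{n-1}$.

Put $E=\mathcal V|_{X\setminus H}$. A metric $h$ on $E$ defines lattices $\mathcal P^h_aE$ by the condition $|v|_h=O(\prod|z_i|^{-a_i-\eta})$ for all $\eta>0$. It is *adapted* if $\mathcal P_*^hE=\mathcal P_*\mathcal V$.

### 2.2 Good filtered $\lambda$-flat bundles

Let $\mathbb D$ be a flat $\lambda$-connection on $\mathcal V$. Stability and polystability are defined by the slopes of $\mathbb D$-invariant submodules with their induced filtrations.

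A finite set $\mathcal I\subset\mathcal O(*H)_P/\mathcal O_P$ is *good* if its nonzero elements and nonzero differences have the form $z^m\cdot(\text{unit})$ with $m\in\mathbb Z_{\le0}^l\setminus\{0\}$, and the exponents of the differences are totally ordered. We fix lifts of its elements.

The pair $(\mathcal P_*\mathcal V,\mathbb D)$ is *good* if at each $P\in H$, after a covering obtained by taking roots of $z_1,\dots,z_l$, there are a good set $\mathcal I$ and a decomposition
$$(\mathcal P_*\mathcal V,\mathbb D)\otimes\widehat{\mathcal O}_P=\bigoplus_{\mathfrak a\in\mathcal I}(\mathcal P_*\widehat{\mathcal V}_{\mathfrak a},\mathbb D_{\mathfrak a})\tag{2.1}$$
in which $\mathbb D_{\mathfrak a}-d\mathfrak a$ is logarithmic on every lattice. We compute on such coverings without changing notation. Duals and direct summands of good objects are good.

The residues of the $\mathbb D_{\mathfrak a}-d\mathfrak a$ define a holomorphic endomorphism $\operatorname{Res}_i$ of $\operatorname{Gr}^i_b$ on all of $H_i$ [M3, Section 2.5.2]. Since $H_i$ is compact, its eigenvalues are constant. They remain constant on the local coverings.

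### 2.3 Harmonic bundles

On $E$ write $\mathbb D=\bar\partial+d'$, and put $c=1+|\lambda|^2$. For a metric $h$ with Chern connection $\bar\partial+\partial_h$ and curvature $R=R(h)$, set
$$\Theta=\Theta_h=d'-\lambda\partial_h,\qquad \mathbb D^\star_h=\partial_h-\bar\lambda\bar\partial+\Theta^\dagger,\qquad G(h)=[\mathbb D,\mathbb D^\star_h].$$
The metric is *pluri-harmonic* if $G(h)=0$. In that case $\theta=\Theta/c$ is a Higgs field for the holomorphic structure $\bar\partial-\lambda\theta^\dagger$.

The harmonic bundle is *wild* if the spectral variety of $\theta$ has analytic closure in the projective completion of $T^*X$. It is *good wild* if, in addition, on local coverings the Higgs bundle splits as $\bigoplus_{\mathfrak a}(E_{\mathfrak a},\theta_{\mathfrak a})$ over a good set, with all $(\theta_{\mathfrak a}-d\mathfrak a)(\xi_i)$ having bounded eigenvalues.

**Proposition 2.1** ([M3, Theorem 7.4.3, Propositions 13.6.1 and 13.6.4]). *Let $X$ be projective and $(E,\mathbb D,h)$ a good wild harmonic bundle. Then $(\mathcal P^h_*E,\mathbb D)$ is a $\mu_L$-polystable good filtered $\lambda$-flat bundle satisfying the two equalities of Theorem 1.1. Any other pluri-harmonic metric with the same prolongation is obtained from $h$ by constant rescalings on the summands of an orthogonal $\mathbb D$-invariant decomposition.*

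### 2.4 Main existence theorem

**Theorem 2.2.** *Let $X$ be compact Kähler and $H\neq\emptyset$. Let $(\mathcal P_*\mathcal V,\mathbb D)$ be a polystable good filtered $\lambda$-flat bundle with $\mu=0$ and, if $n\ge2$, with $\int\operatorname{ch}_2(\mathcal P_*\mathcal V)\,\omega_X^{n-2}=0$. Then $E$ has an adapted pluri-harmonic metric, and the resulting harmonic bundle is good wild.*

Theorem 1.1 follows from Proposition 2.1 and Theorem 2.2 with $[\omega_X]=c_1(L)$. When $H=\emptyset$ there are no filtrations or poles, and Theorem 1.1 is the classical compact correspondence ([S1, C]; see [M2, Theorem 1.1] for all $\lambda$). We assume $H\ne\emptyset$ from now on.

Section 4 constructs the initial metric. Section 5 deforms it to a Hermitian–Einstein metric, and Section 6 computes the $L^2$-norm of the curvature of that metric. Section 7 concludes.

## 3 Preliminaries

### 3.1 A Poincaré metric

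Let $\sigma_i$ be the canonical section of $\mathcal O(H_i)$. Choose metrics for which the functions $\ell_i=-\log|\sigma_i|^2$ are everywhere large. Then
$$\omega=\omega_X-\sqrt{-1}\sum_i\partial\bar\partial\log\ell_i$$
is a Kähler form of Poincaré type on $X\setminus H$. In a chart, the frame $\ell_1\xi_1,\dots,\ell_n\xi_n$ is uniformly comparable to an orthonormal one, where we put $\ell_i=1$ for $i>l$.

Norms of forms, integrability, $\Lambda$ and $\Delta=\sqrt{-1}\Lambda\partial\bar\partial$ refer to $\omega$. Put
$$\phi=\sum_i\ell_i,\qquad \kappa=\phi^{1/5}.$$
The first and second derivatives of $\log\ell_i$ and $\log\phi$ are bounded. The function $\kappa^4$ is integrable, because $\int^\infty \ell^{4/5}\ell^{-2}d\ell<\infty$. Since $|\partial\ell_i|$ is comparable to $\ell_i$ near $H_i$, we have
$$\Delta\sum_i\ell_i^{2/5}\le C-C^{-1}\kappa^2.\tag{3.1}$$

Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_T=\chi(\phi/T)$ and $\int^*\alpha=\lim_{T\to\infty}\int\chi_T\alpha$. The forms $d\chi_T$ and $\partial\bar\partial\chi_T$ are uniformly bounded and supported in $\{\phi\ge T\}$. Hence, in top degree,
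$$\int^*\partial\beta=\int^*\bar\partial\beta=\int^*\partial\bar\partial\beta=0\qquad\text{whenever $\beta$ is integrable.}\tag{3.2}$$
In particular, a bounded $\bar\partial$-closed $(p,p)$-form has the same integral against $\omega^{n-p}$ as against $\omega_X^{n-p}$.

### 3.2 Curvature identities

Flatness of $\mathbb D$ means $\bar\partial\Theta=-\lambda R$ and $\Theta\wedge\Theta=-\lambda\partial_h\Theta$. Taking adjoints gives $\partial_h\Theta^\dagger=\bar\lambda R$ and $\Theta^\dagger\wedge\Theta^\dagger=\bar\lambda\bar\partial\Theta^\dagger$. Therefore
$$G=cR+[\Theta,\Theta^\dagger]+\partial_h\Theta+\bar\partial\Theta^\dagger.\tag{3.3}$$
Put $\gamma=\operatorname{Tr}(\Theta\wedge\bar\partial\Theta^\dagger)$. The same relations and the Bianchi identity give
$$\operatorname{Tr}[\Theta,\Theta^\dagger]^2=2|\lambda|^2\operatorname{Tr}(\partial_h\Theta\wedge\bar\partial\Theta^\dagger),\qquad
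\partial\gamma=\operatorname{Tr}(\partial_h\Theta\wedge\bar\partial\Theta^\dagger)+\operatorname{Tr}(R\wedge[\Theta,\Theta^\dagger]).$$
Squaring (3.3), we find
$$(\operatorname{Tr}G^2)^{2,2}=c^2\operatorname{Tr}R^2+2c\,\partial\gamma.\tag{3.4}$$

Let $h=ke^s$ with $s$ self-adjoint for $k$. Put
$$\mathcal E_m(s)=\int_0^m\big|e^{ts/2}(\mathbb Ds)e^{-ts/2}\big|_k^2\,dt,\qquad\mathcal E=\mathcal E_1 .$$
Along $h_t=ke^{ts}$ we have $\dot G=\mathbb D\mathbb D^\star_{h_t}s$. On scalar forms, $\mathbb D\mathbb D^\star=-c\,\partial\bar\partial$. Hence
$$\frac d{dt}\operatorname{Tr}(sG)=-\frac c2\partial\bar\partial|s|^2+\operatorname{Tr}(\mathbb D^\star_{h_t}s\wedge\mathbb Ds),\qquad
\frac d{dt}\operatorname{Tr}G^2=-2c\,\partial\bar\partial\operatorname{Tr}(sG).$$
Also $\sqrt{-1}\Lambda\operatorname{Tr}(\mathbb D^\star_{h_t}s\wedge\mathbb Ds)=|\mathbb Ds|^2_{h_t}$. Integrating in $t$ yields
$$\operatorname{Tr}\big(s\sqrt{-1}\Lambda(G(h)-G(k))\big)=\mathcal E(s)-\frac c2\Delta|s|^2,\tag{3.5}$$
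$$\operatorname{Tr}G(h)^2-\operatorname{Tr}G(k)^2=-2c\,\partial\bar\partial\Big(\operatorname{Tr}(sG(k))+\int_0^1(1-t)\operatorname{Tr}(\mathbb D^\star_{h_t}s\wedge\mathbb Ds)\,dt\Big).\tag{3.6}$$

We call $h$ *Hermitian–Einstein* if $\Lambda G(h)^\perp=0$, where $\perp$ denotes the trace-free part. The diagonal entries of $\mathbb Ds$ in an eigenbasis of $s$ show that $\mathcal E(s)\ge c\,\big|\partial|s|\big|^2$. So if $h$ is Hermitian–Einstein and $\det h=\det k$, then (3.5) gives, in the weak sense,
$$c\,\Delta|s|\ge-|\Lambda G(k)|.\tag{3.7}$$

**Lemma 3.1.** *Suppose that $|s|\le C\kappa^2$, and that $\kappa^2|G(k)^{1,1}|$ and $\operatorname{Tr}(s\Lambda G(h))$ are integrable. Then $\mathcal E(s)$ is integrable. If $n\geq2$, then*
$$\int^*\big(\operatorname{Tr}G(h)^2-\operatorname{Tr}G(k)^2\big)\,\omega^{n-2}=0 .$$

*Proof.* Since $|s|^2$ is integrable, the first claim follows from (3.5) and (3.2). The $(1,1)$-part of the potential in (3.6) is bounded by $C(|s||G(k)^{1,1}|+\mathcal E(s))$. So (3.2) gives the second claim. ∎

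### 3.3 The Dirichlet problem

Donaldson [Do] proved that a holomorphic bundle on a compact Kähler manifold with nonempty boundary has a metric with $\Lambda R=0$ and prescribed smooth boundary values. We extend this to $\lambda$-connections.

**Proposition 3.2.** *Let $Y\subset X\setminus H$ be a compact domain with smooth boundary, and let $k$ be a metric on $E$. There is a Hermitian–Einstein metric $h$ on $Y$ with $\det h=\det k$ and $h=k$ on $\partial Y$.*

*Moreover, on any open set, a family of Hermitian–Einstein metrics $ke^s$ with $\operatorname{Tr}s=0$ and $s$ locally uniformly bounded is precompact in $C^\infty_{\rm loc}$.*

*Proof.* Consider the flat $t\lambda$-connections $\mathbb D_t=\bar\partial+td'$ for $0\le t\le1$. At $t=0$, Donaldson's theorem and a conformal change give a solution.

The linearization at a solution is the Laplace-type operator $s\mapsto\sqrt{-1}\Lambda\mathbb D_t\mathbb D_t^\star s$. It acts on trace-free self-adjoint $s$ vanishing on $\partial Y$, and its quadratic form is $\int|\mathbb D_ts|^2$. If this vanishes, then $|s|$ is constant, hence zero. So the operator is invertible, and the set of solvable $t$ is open.

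By (3.7) and the maximum principle, solutions satisfy $|s|\le C\operatorname{dist}(\cdot,\partial Y)$ uniformly in $t$. In a local frame the equation reads $\Delta h=F(t,z,h,dh)$, with $F$ at most quadratic in $dh$. By elliptic regularity it remains to bound $dh$.

If there is no such bound, rescale at a maximum point of $|dh|$. A subsequence converges in $C^1_{\rm loc}$ to a nonconstant bounded solution $h_\infty$ for a trivial connection, on a half-space or on $\mathbb C^n$. On a half-space, the bound on $|s|$ forces $h_\infty$ to be constant.

On $\mathbb C^n$, let $k'$ be any constant metric with the same determinant as $h_\infty$. By (3.7), $f=\operatorname{dist}(h_\infty,k')$ is bounded and subharmonic. Its averages over large balls therefore tend to $\sup f$. So $\{f\le\eta\}$ has density zero unless $\sup f\le\eta$. For any $\eta>0$, finitely many $\eta$-balls cover the range of $h_\infty$, and hence one of them contains it. Thus $h_\infty$ is constant, a contradiction.

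For the last assertion, apply the same argument on a ball $B$ to the maximum of $|dh|\operatorname{dist}(\cdot,\partial B)$. ∎

### 3.4 A standard metric

We allow multivalued sections $z^av$, with $v$ a section of $\mathcal V$ and $a\in\mathbb R^l$. Their norms are single-valued. If $(v_p)$ is a compatible frame, we call $(z^{a_p}v_p)$ a *normalized frame*.

Cover $X$ by finitely many charts with compatible frames. Let $g_\nu$ be the metric on the $\nu$-th chart for which the frame is orthogonal and $|v_p|^2=\exp\sum_ia_{p,i}\ell_i$. With a partition of unity, put $k_0=\sum\rho_\nu g_\nu$. This metric is adapted, and normalized frames are uniformly comparable to orthonormal ones.

A bounded function $z^af$ with $f$ meromorphic along $H$ is of the form $z^{a'}\cdot(\text{holomorphic})$ with $a'\ge0$. Its differential is therefore bounded for $\omega$. Apply this to the coefficients of sections in normalized frames. It follows that $R(k_0)$ and $\partial_{k_0}-\partial_{g_\nu}$ are bounded, and that $\partial_{k_0}e$ is bounded for every bounded section $e=z^av$.

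Fix also a metric $h_{\det}$ on $\det E$ such that $h_{\det}\exp(-\sum b_i\ell_i)$ is a smooth metric on $\det\mathcal P_0\mathcal V$. Then $\frac{\sqrt{-1}}{2\pi}R(h_{\det})$ is smooth on $X$ and represents $c_1(\mathcal P_*\mathcal V)$. If this class is zero, we choose $h_{\det}$ flat, using the $\partial\bar\partial$-lemma.

The next formula is of a familiar kind (compare [L, M1]).

**Lemma 3.3.** *For $n\ge2$, we have $\int\operatorname{Tr}R(k_0)^2\,\omega^{n-2}=-8\pi^2\int_X\operatorname{ch}_2(\mathcal P_*\mathcal V)\,\omega_X^{n-2}$.*

*Proof.* Let $\partial_\nu$ be the trivial $(1,0)$-connection of the $\nu$-th frame. Put
$$\partial^0=\sum\rho_\nu\partial_\nu,\qquad A_i=\sum\rho_\nu\operatorname{diag}(a_{p,i}),\qquad A=\sum A_i\,\partial\ell_i,$$
where $a_{p,i}=0$ on charts missing $H_i$. Then $\partial^0+A=\sum\rho_\nu\partial_{g_\nu}$.

The form $R^0=[\bar\partial,\partial^0]$ is smooth on $X$. The forms $R^1=R^0+\bar\partial A$ and $\Gamma=\partial_{k_0}-\partial^0-A$ are bounded. We have
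$$\operatorname{Tr}R(k_0)^2-\operatorname{Tr}(R^1)^2=\bar\partial\operatorname{Tr}\big(\Gamma\wedge(R(k_0)+R^1)\big).$$
By (3.2), it suffices to integrate against $\omega_X^{n-2}$ the form
$$\operatorname{Tr}(R^1)^2=\operatorname{Tr}(R^0)^2+\bar\partial\beta,\qquad\beta=\operatorname{Tr}\big(A\wedge(2R^0+\bar\partial A)\big).$$

The first term gives $\operatorname{ch}_2(\mathcal P_0\mathcal V)$. The form $\beta$ has logarithmic poles. Let $\beta_i$ be the coefficient of $\partial\ell_i$ in $\beta$, restricted to $H_i$. The residue formula says
$$\frac{\sqrt{-1}}{2\pi}\int\bar\partial\beta\wedge\omega_X^{n-2}=-\sum_i\int_{H_i}\beta_i\wedge\omega_X^{n-2}.$$
Along $H_i$, the connection $\partial^0$ and all $A_j$ preserve the filtration, and $A_i$ acts on $\operatorname{Gr}^i_b$ as $b$. Hence $\operatorname{Tr}(A_j\bar\partial A_i)$ restricts to zero, and
$$\beta_i=2\sum_bb\operatorname{Tr}(R^0|\operatorname{Gr}^i_b)+\operatorname{Tr}(A_i^2)\,\bar\partial\partial\ell_i+\sum_{j\ne i}\bar\partial\big(\operatorname{Tr}(A_iA_j)\,\partial\ell_j\big).$$
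The form $\frac{\sqrt{-1}}{2\pi}\bar\partial\partial\ell_i$ represents $-[H_i]$. Applying the residue formula on $H_i$ to the last sum, we obtain the three remaining terms of $\operatorname{ch}_2(\mathcal P_*\mathcal V)$. ∎

### 3.5 A criterion for good wildness

**Lemma 3.4.** *Let $\theta$ be a Higgs field on $U\setminus H$, where $U$ is a chart centred at $P$. Let $\mathfrak a_1,\dots,\mathfrak a_r$ belong to a good set at $P$. Suppose that $\theta=\operatorname{diag}(d\mathfrak a_p)+B$ in a smooth frame with diagonal unitary monodromy, and that*
$$\int|B|^2\,|z_1\cdots z_l|^\eta\,\omega^n<\infty\qquad\text{for every }\eta>0 .$$
*Then near $P$ the Higgs bundle splits as $\bigoplus(E_{\mathfrak a},\theta_{\mathfrak a})$, and all $(\theta_{\mathfrak a}-d\mathfrak a)(\xi_j)$ have bounded eigenvalues.*

*Proof.* Let $\xi=\sum t_j\xi_j$, where $t$ is near the vector with $t_j=1$ for $j\le l$ and $t_j=0$ otherwise. For $\mathfrak a\ne\mathfrak b$, the function $\xi(\mathfrak a-\mathfrak b)$ is a monomial times a unit. By the total ordering, all these functions have a pole along one common $H_i$.

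Let $r_{\mathfrak a}$ be the number of $p$ with $\mathfrak a_p=\mathfrak a$, and put
$$F_{\mathfrak a}(\zeta)=\det\big(\zeta+\xi\mathfrak a-\theta(\xi)\big)\Big/\prod_{\mathfrak a_p\ne\mathfrak a}\xi(\mathfrak a-\mathfrak a_p).$$
Dividing the corresponding rows of the matrix shows that
$$F_{\mathfrak a}(\zeta)=\det\big(\zeta-B_{\mathfrak a\mathfrak a}(\xi)\big)+\big(\text{a polynomial with coefficients }O(|z_i|(1+|B|)^r)\big).$$

A holomorphic function $f=O((1+|B|)^r)$ on $U\setminus H$ extends holomorphically across $H$. Indeed, the mean value inequality for $|f|^{2/r}$ gives $f=O(|z_1\cdots z_l|^{-\eta})$ for every $\eta>0$.

Thus the coefficients of $F_{\mathfrak a}$ are holomorphic near $P$, jointly in $(z,t)$. Apply the same remark to the coefficients of degree at least $r_{\mathfrak a}$ in $(F_{\mathfrak a}-\zeta^{r_{\mathfrak a}})/z_i$. It shows that at $P$ the polynomial $F_{\mathfrak a}$ is monic of degree $r_{\mathfrak a}$.

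By Rouché's theorem, $\theta(\xi)$ has $r_{\mathfrak a}$ eigenvalues within a fixed distance of $\xi\mathfrak a$. These clusters are disjoint near $P$, and together they contain all the eigenvalues. They give a holomorphic $\theta$-invariant splitting, which is independent of $t$ by continuity. Since the fields $\xi$ span all the $\xi_j$, the lemma follows. ∎

## 4 The initial metric

In this section $(\mathcal P_*\mathcal V,\mathbb D)$ is any good filtered $\lambda$-flat bundle.

### 4.1 Statement

**Proposition 4.1.** *There is a metric $k$ on $E$ with $\det k=h_{\det}$ and the following properties.*

1. *$\phi^{-C}k_0\le k\le\phi^Ck_0$.*
2. *$|[\Theta_k,\Theta_k^\dagger]|\le C\kappa^2$ and $|\operatorname{Tr}(\Theta_k\wedge\Theta_k^\dagger\wedge\Theta_k^\dagger)|\le C\kappa^3$.*
3. *There is a smooth function $\psi$ with $0\le\psi\le C\kappa^2$ such that, outside a compact set,*
$$|R(k)|+|G(k)^{1,1}|+|\Lambda G(k)|\le-\Delta\psi .$$
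4. *$\kappa^2(|R(k)|+|G(k)^{1,1}|)$ is integrable.*

### 4.2 Approximate eigensections

Let $\varphi=d\mathfrak a+\sum_{i\le l}\beta_i\,dz_i/z_i$, where $\mathfrak a$ is meromorphic with poles on $H$ and $\beta_i\in\mathbb C$. Put $D=\mathbb D-\varphi$. The operators $D_i=D_{\xi_i}$, for $1\le i\le n$, commute.

**Definition 4.2.** A section $e=z^av$ has *type $\varphi$ to order $M$* if, for some $\delta>0$,
$$|D^Je|_{k_0}\le C\prod_{i\le l,\ J_i\ge r}|z_i|^\delta\qquad(J\in\mathbb Z_{\ge0}^n,\ |J|\le M).$$

If so, $D^Je$ has type $\varphi$ to order $M-|J|$.

**Lemma 4.3.** *For every $P\in X$ and every $M$, there is a normalized frame $(e_p)$ on a covering of a neighbourhood of $P$ whose members have types $\varphi_p=d\mathfrak a_p+\sum\beta_{p,i}\,dz_i/z_i$ to order $M$, with $\mathfrak a_p\in\mathcal I$.*

*Proof.* If $P\notin H$, take any frame and $\varphi_p=0$. Otherwise, for $a\in(-1,0]^l$ put
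$$\mathcal G_a=(\mathcal P_a\mathcal V)_P\Big/\Big(\mathfrak m_P\mathcal P_a\mathcal V+\sum_{b\lneq a}\mathcal P_b\mathcal V\Big).$$
Any lifts of bases of these vector spaces form a compatible frame. By (2.1), $\mathcal G_a=\bigoplus_{\mathfrak a}\mathcal G_{a,\mathfrak a}$, and the residues act on each summand and commute. So it suffices to find a suitable lift of a vector $\bar v\in\mathcal G_{a,\mathfrak a}$ lying in a joint generalized eigenspace, with eigenvalues $\alpha_i$.

Put $\nabla_i=\mathbb D_{\xi_i}-\xi_i\mathfrak a$, and define
$$\mathcal K^0=(\mathcal P_a\mathcal V)_P,\qquad\mathcal K^{j+1}=\{v\in\mathcal K^j:\ \nabla_iv\in\mathcal K^j\text{ for all }i\le n\}.$$
Then $\mathcal K^{j+1}$ is the kernel of an $\mathcal O_P$-*linear* map $\mathcal K^j\to(\mathcal V_P/\mathcal K^j)^n$. So its formation commutes with completion. The completion contains $\mathcal P_a\widehat{\mathcal V}_{\mathfrak a}$. Hence $\bar v$ lifts to every $\mathcal K^j$.

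We claim that, for $i\le l$ and $v\in\mathcal K^2$, the class of $\nabla_iv$ in $\operatorname{Gr}^i_{a_i}$ is $\operatorname{Res}_i$ applied to the class of $v$. Consider the formal $\mathfrak b$-component. On it, $\nabla_i$ differs from $\mathbb D_{\xi_i}-\xi_i\mathfrak b$ by the function $\xi_i(\mathfrak b-\mathfrak a)$. If $\mathfrak b-\mathfrak a$ has no pole along $H_i$, this function vanishes along $H_i$. If it has a pole, the $\mathfrak b$-component of every element of $\mathcal K^1$ is divisible by $z_i$, so both classes are zero. This proves the claim.

Let $q_i$ be a polynomial of degree less than $r$ such that $q_i(\operatorname{Res}_i)$ is the projection onto the generalized $\alpha_i$-eigenspace. It can be taken with constant coefficients because the eigenvalues are constant. Lift $\bar v$ to $v'\in\mathcal K^{M+lr+2}$, and put $v=\prod_{i\le l}q_i(\nabla_i)v'$.

Then $v\in\mathcal K^M$ lifts $\bar v$. The operators $\nabla_j$ commute, and $(\operatorname{Res}_i-\alpha_i)^rq_i(\operatorname{Res}_i)=0$. So, with $\alpha_j=0$ for $j>l$, the section $\prod_j(\nabla_j-\alpha_j)^{J_j}v$ vanishes in $\operatorname{Gr}^i_{a_i}$ whenever $i\le l$, $J_i\ge r$ and $|J|\le M$. Thus $z^av$ has type $d\mathfrak a+\sum(\alpha_i+\lambda a_i)\,dz_i/z_i$ to order $M$. ∎

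For such a frame, with $M\geq1$, Section 3.4 gives
$$\Theta_{k_0}e_p=d\mathfrak a_p\,e_p+O(\phi).\tag{4.1}$$

The next lemma says that sections of distant types pair almost to zero. It is the only compatibility between charts that we need.

**Lemma 4.4.** *Let $e$ be a section of $\mathcal V$ of type $\varphi$, and $x$ a section of $\mathcal V^\vee$ of type $-\varphi'$, both to order $M\ge2r$. They may be defined on different charts. Near any point of the overlap,*
$$|\langle x,e\rangle|\le C(1+|\varphi-\varphi'|)^{1-M}.$$

*Proof.* Work on a common covering, in one system of coordinates. Under a change of coordinates, $\xi_i$ for $i\le l$ changes by a constant factor and by $z_i$ times a logarithmic vector field. So the bounds on $D_i^je$ and $D_i^jx$ persist.

Write $\varphi-\varphi'=d\mathfrak c+\sum\gamma_i\,dz_i/z_i$ and $f=\langle x,e\rangle$. Put $\mathsf D_i=\lambda\xi_i-(\varphi-\varphi')(\xi_i)$. By the Leibniz rule, $\mathsf D_i^jf$ is bounded for $j\le M$, and $\mathsf D_i^{2r}f=O(|z_i|^\delta)$.

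Let $p_i\ge0$ be the pole order of $\mathfrak c$ along $H_i$.

- If $p_i>0$, then $\mathsf D_i$ lowers the order along $H_i$ by exactly $p_i$. So $f$ has order at least $Mp_i$.
- If $p_i=0$ and $\gamma_i\ne0$, then $f$ has positive order. Otherwise $\mathsf D_i^{2r}f$ would have the leading term $\gamma_i^{2r}f$, of order zero.
- If $p_i=\gamma_i=0$, then $(\varphi-\varphi')(\xi_i)$ is divisible by $z_i$.

Consequently $|\varphi-\varphi'|\le C\prod|z_i|^{-p_i}\ell_i$, where the product runs over the indices of the first two kinds. The orders of vanishing of $f$ give the assertion. ∎

### 4.3 Construction

Put $N=5nr$, so that $\kappa^N=\phi^{nr}$. Let $M$ be large compared with $N$. No exponent of $\phi$ below depends on $M$.

Apply Lemma 4.3 to $\mathcal V^\vee$. We obtain finitely many charts $U_\nu$ with normalized frames $x_{\nu,p}$ of types $-\varphi_{\nu,p}$. Choose $\rho_\nu\in C_c^\infty(U_\nu,[0,1])$ such that the sets $\{\rho_\nu=1\}$ cover $X$. Writing $\ell^J=\prod\ell_i^{J_i}$, Definition 4.2 gives
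$$\ell^J|D^Jx_{\nu,p}|_{k_0}\le C\kappa^N\qquad(|J|\le M).\tag{4.2}$$
Indeed, $|z_i|^\delta$ absorbs $\ell_i^{J_i}$ whenever $J_i\ge r$.

For $\tau=(\nu,p,J)$ with $|J|\le N$, put
$$x_\tau=D^Jx_{\nu,p},\quad\varphi_\tau=\varphi_{\nu,p},\quad y_\tau=Dx_\tau,\quad\hat w_\tau=\rho_\nu^N\kappa^{-|J|}\ell^J,\quad w_\tau=\rho_\nu\hat w_\tau .$$
Define
$$k(v,v)=\sum_\tau w_\tau^2\,|\langle x_\tau,v\rangle|^2.\tag{4.3}$$
The sum includes the Galois conjugates of the frames, so $k$ is a smooth metric on $E$. We normalize its determinant at the end.

The terms with $J=0$, together with (4.2), give $C^{-1}k_0\le k\le C\kappa^{2N}k_0$. The basic estimate is
$$\hat w_\tau|\langle x_\tau,v\rangle|+w_\tau|\langle y_\tau,v\rangle|\le C\kappa|v|_k.\tag{4.4}$$
For the first term, this is clear where $\rho_\nu\ge\kappa^{-1}$. Elsewhere it follows from (4.2) and $\rho_\nu^N\le\kappa^{-N}$.

For the second term, note that $w_\tau\ell_i\langle D_ix_\tau,v\rangle=\kappa\,w_{\tau'}\langle x_{\tau'},v\rangle$, where $\tau'$ is obtained by raising $J_i$ by one. If $|J|<N$, then $\tau'$ occurs in (4.3). If $|J|=N$, then $w_{\tau'}|x_{\tau'}|_{k_0}\le C\kappa^{-1}$ by (4.2). This proves (4.4).

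We also have $|dw_\tau|\le C\hat w_\tau$ and $w_\tau|\partial\bar\partial w_\tau|\le C\hat w_\tau^2$.

### 4.4 The Chern curvature

For a holomorphic function $f$ and a real function $w$,
$$\sqrt{-1}\,\partial\bar\partial(w^2|f|^2)\ge2|f|^2\sqrt{-1}\,(w\,\partial\bar\partial w-\partial w\wedge\bar\partial w).$$
By (4.4), every local holomorphic section $v$ therefore satisfies $\sqrt{-1}\,\partial\bar\partial|v|_k^2\ge-C\kappa^2|v|^2_k\,\omega$.

Choosing $v$ with $\partial_kv=0$ at a given point, we see that $C\kappa^2\omega\cdot\mathrm{id}-\sqrt{-1}R(k)$ is Griffiths semipositive. Such a form is bounded by a constant times its trace.

Put $u=\log(\det k/h_{\det})$. Then $u=O(\log\phi)$ and $\operatorname{Tr}R(k)=R(h_{\det})-\partial\bar\partial u$. We conclude that
$$|R(k)|\le C_1\kappa^2+C_2\Delta u.\tag{4.5}$$

### 4.5 The commutators

Near a point of $X$, take a frame $(e_p)$ of $\mathcal V$ as in Lemma 4.3. Put $M'=M-N-2$. Lemma 4.4 gives
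$$|\langle x_\tau,e_p\rangle|+\phi^{-1}|\langle y_\tau,e_p\rangle|\le C(1+|\varphi_\tau-\varphi_p|)^{-M'}.\tag{4.6}$$

The rest of the argument is linear algebra at one point of $X\setminus H$. Divide the indices $p$ into classes by the equivalence relation generated by $|\varphi_p-\varphi_q|\le\kappa$. Choose one type from each class, and let $\varphi^\circ_p$ be the one chosen from the class of $p$. Then $|\varphi_p^\circ-\varphi_p|\le r\kappa$. Put
$$\Phi=\operatorname{diag}(\varphi_p^\circ),\qquad B=\Theta_k-\Phi .$$

For holomorphic $v,v'$ we have $k(\Theta_kv,v')=k(d'v,v')-\lambda\,\partial k(v,v')$. Differentiating (4.3) therefore gives
$$k(Bv,v')=\sum_\tau\Big(w_\tau\langle x_\tau,(\varphi_\tau-\Phi)v\rangle-w_\tau\langle y_\tau,v\rangle-2\lambda\,\partial w_\tau\langle x_\tau,v\rangle\Big)\,w_\tau\overline{\langle x_\tau,v'\rangle}.\tag{4.7}$$

**Lemma 4.5.** *We have $|B|_k\le C\kappa$. The commutators of any component of $\Phi$ with the components of $B$, $B^\dagger$ and $\Phi^\dagger$ are bounded for $k$.*

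*Proof.* The last two terms in the bracket of (4.7) are $O(\kappa|v|_k)$ by (4.4).

For the first term, note that the indices $p$ with $|\varphi_\tau-\varphi_p|\le\kappa/2$ lie in one class. Let $\varphi^\circ$ be its chosen type, or $\varphi_\tau$ if there is no such index. Then
$$\langle x_\tau,(\varphi_\tau-\Phi)v\rangle=(\varphi_\tau-\varphi^\circ)\langle x_\tau,v\rangle+\langle x_\tau,(\varphi^\circ-\Phi)v\rangle .$$
Here $|\varphi_\tau-\varphi^\circ|\le C\kappa$. The last term involves only those $e_p$ with $|\varphi_\tau-\varphi_p|>\kappa/2$, so it is $O(\kappa^{1-M'}|v|_{k_0})$ by (4.6). As $w_\tau\le\phi^N$, we obtain $|B|_k\le C\kappa$.

Let $b$ be the matrix of $k$ in the frame $(e_p)$. Its inverse is bounded. By (4.3), (4.6) and (4.7), the $(p,q)$-entries of $b$ and $bB$ are at most
$$C\phi^{2N+1}(1+|\varphi_p-\varphi_q|)^{1-M'}.$$
If $\varphi_p^\circ\ne\varphi_q^\circ$, then $|\varphi_p-\varphi_q|>\kappa$ and $|\varphi^\circ_p-\varphi^\circ_q|\le C|\varphi_p-\varphi_q|$. Hence all single and double commutators of $b$, $bB$ and $(bB)^*$ with the diagonal matrices $\Phi$ and $\bar\Phi$ are $O(\phi^{2N+1}\kappa^{3-M'})$.

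Now use
$$B=b^{-1}(bB),\qquad B^\dagger=b^{-1}(bB)^*,\qquad\Phi^\dagger=\bar\Phi+b^{-1}[\bar\Phi,b].$$
Each commutator in the statement is $O(\phi^{C(N)}\kappa^{3-M'})$ in the $k$-norm. This is bounded when $M$ is large. ∎

It follows that all commutators among the components of $\Theta=\Theta_k$ and $\Theta^\dagger$ are $O(\kappa^2)$. For any three components, cyclicity of the trace gives
$$\operatorname{Tr}(\Theta_1[\Theta_2^\dagger,\Theta_3^\dagger])=\operatorname{Tr}(B_1[\Theta_2^\dagger,\Theta_3^\dagger])+\operatorname{Tr}([\Phi_1,\Theta_2^\dagger]B_3^\dagger)+\operatorname{Tr}([\Phi_3^\dagger,\Phi_1]B_2^\dagger)=O(\kappa^3).$$
This proves property 2.

### 4.6 End of the proof of Proposition 4.1

Replace $k$ by $e^{-u/r}k$, so that $\det k=h_{\det}$. Property 1 holds. The form $\Theta_k$ changes by a scalar, which does not affect property 2. The curvature becomes $R^\perp+R(h_{\det})/r$, so (4.5) persists.

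By (3.3), (4.5) and property 2, the left side of property 3 is at most $C_3\kappa^2+C_4\Delta u$. In view of (3.1), we may take
$$\psi=C_5\sum_i\ell_i^{2/5}-C_4u\qquad\text{with $C_5$ large.}$$
Finally,
$$-\int\chi_T\kappa^2\Delta\psi\,\omega^n=-\int\psi\,\Delta(\chi_T\kappa^2)\,\omega^n\le C\int\kappa^4\omega^n<\infty,$$
which gives property 4. ∎

## 5 Existence of Hermitian–Einstein metrics

Let $k$ and $\psi$ be as in Proposition 4.1.

**Theorem 5.1.** *If $(\mathcal P_*\mathcal V,\mathbb D)$ is stable, there is a Hermitian–Einstein metric $h=ke^s$ with $\operatorname{Tr}s=0$ and $|s|\le C\kappa^2$.*

### 5.1 Degrees of subsheaves

**Lemma 5.2.** *Let $\pi$ be a locally $L^2_1$ orthogonal projection of $(E,k)$ of rank $p>0$. Suppose that $(1-\pi)\mathbb D\pi=0$ and $\int|\mathbb D\pi|^2\omega^n<\infty$. Then its image comes from a saturated $\mathbb D$-invariant submodule $\mathcal V'\subset\mathcal V$, and*
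$$\int\Big(\operatorname{Tr}(\pi\sqrt{-1}\Lambda G(k)^\perp)-|\mathbb D\pi|^2\Big)\omega^n=2\pi ncp\,\big(\mu(\mathcal P_*\mathcal V')-\mu(\mathcal P_*\mathcal V)\big).$$

*Proof.* We use the regularity theorem of Uhlenbeck–Yau [UY, P]. It says that a locally $L^2_1$ orthogonal projection with $(1-\pi)\bar\partial\pi=0$ is, outside an analytic set $Z$ of codimension at least two, the projection onto a saturated coherent subsheaf $E'\subset E$. In our case $E'$ is $\mathbb D$-invariant.

Let $R'$ be the curvature of the induced metric on $\det E'$. The Gauss–Codazzi formula gives $|R'|\le C(|R(k)|+|\bar\partial\pi|^2)$, so $R'$ is integrable. Together with (3.3), it also gives
$$c\sqrt{-1}\Lambda R'=\operatorname{Tr}(\pi\sqrt{-1}\Lambda G(k))-|\mathbb D\pi|^2.\tag{5.1}$$

*Extension across $H$.* On a chart $U$, let $\alpha_1$ and $\alpha_2\not\equiv0$ be Plücker coordinates of $E'$ in a frame of $\mathcal P_0\mathcal V$. They are sections of $(\det E')^\vee$. Put $f=\alpha_1/\alpha_2$ and $g=\log(|\alpha_1|^2+|\alpha_2|^2)$. Then $g\le C\phi$, and off $H\cup Z$ we have
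$$\sqrt{-1}\,\partial\bar\partial g\ge f^*\omega_{\rm FS}+\sqrt{-1}R'.$$
The Euclidean trace of $R'$ is Lebesgue integrable. Let $g'$ be a subharmonic function on $U$ whose Euclidean Laplacian is the absolute value of this trace.

Then $g+g'+C\log|z_1\cdots z_l|$ is subharmonic and locally bounded above off the closed polar set $H\cup Z$. So it extends subharmonically to $U$, and its Laplacian has locally finite mass. Hence $f^*\omega_{\rm FS}$ has locally finite mass. Since $(f^*\omega_{\rm FS})^2=0$, the graph of $f$ has locally finite volume.

By Bishop's theorem [Bs], a pure-dimensional analytic set defined off an analytic subset, with locally finite volume near that subset, has analytic closure. So $f$ is meromorphic on $U$. Therefore $E'$ extends to a saturated submodule $\mathcal V'\subset\mathcal V$.

*The degree.* Choose a metric $h'_{\det}$ for $\mathcal P_*\mathcal V'$ as in Section 3.4, with weights $b'_i$. Write the induced metric on $\det E'$ as $h'_{\det}e^w$. Then $R'=R(h'_{\det})-\partial\bar\partial w$, and the current $\partial\bar\partial w$ has no mass on $Z$. By (3.2) and (5.1), it suffices to show that $w$ is integrable.

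Let $f_I$ be the Plücker coordinates of a local generator of $\det\mathcal P_0\mathcal V'$ in a compatible frame. Put $a_I=\sum_{q\in I}a_q$. Then
$$w=\log\sum_I|f_Iz^{b'-a_I}|^2+O(\log\phi).$$
At a general point of $H_i$, the sheaf $\mathcal P_*\mathcal V'$ is a filtered subbundle. So every $f_Iz^{b'-a_I}$ has order at least zero along $H_i$, and one of them has order exactly zero.

Thus $w\le C\log\phi$. Moreover, for each $i\le l$,
$$w\ge\log|f|^2-C\sum_{j\ne i}\ell_j-C\log\phi$$
with $f$ holomorphic and $f|_{H_i}\not\equiv0$. By Jensen's inequality, the mean of $-\log|f|$ over the torus $\{|z_j|=r_j\}$ is at most $C+C\sum_{j\ne i}\log(1/r_j)$.

Use this bound on the region where $|z_i|$ is the smallest of $|z_1|,\dots,|z_l|$. There $\ell_j\le C\sqrt{\ell_i\ell_j}$ for $j\le l$, and $\sqrt{\ell_i\ell_j}$ is integrable when $j\ne i$. Hence $w$ is integrable. ∎

### 5.2 Proof of Theorem 5.1

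Exhaust $X\setminus H$ by smooth sublevel sets $X_j$ of $\phi$. Let $ke^{s_j}$ be the solutions on $X_j$ given by Proposition 3.2.

Fix a nonempty compact set $K$ outside which property 3 holds, and put $m_j=\max_K|s_j|$. By (3.7), $|s_j|-\psi$ is subharmonic on $X_j\setminus K$. Hence
$$|s_j|\le m_j+\psi\qquad\text{on }X_j.\tag{5.2}$$
If a subsequence of $(m_j)$ is bounded, Proposition 3.2 gives a smooth limit with the required properties.

Suppose instead that $m_j\to\infty$. We follow Simpson's argument [S1, Section 5]. Put $u_j=s_j/m_j$. Since $s_j$ vanishes on $\partial X_j$, integrating (3.5) gives
$$\int_{X_j}\mathcal E_{m_j}(u_j)\,\omega^n=-\int_{X_j}\operatorname{Tr}(u_j\sqrt{-1}\Lambda G(k)^\perp)\,\omega^n.\tag{5.3}$$
By (5.2), $|u_j|\le1+\psi/m_j$. By property 4, the integrands on the right are dominated by one integrable function. As $\mathcal E_m$ increases with $m$, the $u_j$ are bounded in $L^2_1$ on compact sets.

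A subsequence converges, weakly in $L^2_{1,\rm loc}$ and almost everywhere, to a trace-free self-adjoint $u$ with $|u|\le1$. By (3.7) and the mean value inequality,
$$1=\max_K|u_j|\le C\int_{K'}|u_j|\,\omega^n+C/m_j$$
for a compact neighbourhood $K'$ of $K$. So $u\ne0$.

Lower semicontinuity in (5.3) gives, for every fixed $m$,
$$\int\mathcal E_m(u)\,\omega^n\le-\int\operatorname{Tr}(u\sqrt{-1}\Lambda G(k)^\perp)\,\omega^n.$$
In an eigenbasis of $u$, with eigenvalues $u_{(p)}$,
$$\mathcal E_m(u)=\sum_{p,q}|(\mathbb Du)_{pq}|^2\int_0^me^{t(u_{(p)}-u_{(q)})}dt .$$
Let $m\to\infty$. We find that $(\mathbb Du)_{pq}=0$ whenever $u_{(p)}\ge u_{(q)}$, and that
$$\int\Big(\sum_{u_{(p)}<u_{(q)}}\frac{|(\mathbb Du)_{pq}|^2}{u_{(q)}-u_{(p)}}+\operatorname{Tr}(u\sqrt{-1}\Lambda G(k)^\perp)\Big)\omega^n\le0.\tag{5.4}$$

In particular, all the functions $\operatorname{Tr}u^d$ are constant. So $u$ has constant distinct eigenvalues $\nu_1<\dots<\nu_N$, and there are at least two of them. Let $\pi_\alpha$, for $\alpha<N$, be the projection onto the sum of the first $\alpha$ eigenspaces. It is a polynomial in $u$ and satisfies $(1-\pi_\alpha)\mathbb D\pi_\alpha=0$.

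We have $u=\nu_N-\sum_\alpha(\nu_{\alpha+1}-\nu_\alpha)\pi_\alpha$. Inequality (5.4) becomes
$$\sum_\alpha(\nu_{\alpha+1}-\nu_\alpha)\int\Big(|\mathbb D\pi_\alpha|^2-\operatorname{Tr}(\pi_\alpha\sqrt{-1}\Lambda G(k)^\perp)\Big)\omega^n\le0 .$$
By Lemma 5.2 and stability, every term is positive. This contradiction proves the theorem. ∎

## 6 Bogomolov–Gieseker inequality

**Theorem 6.1.** *Let $n\ge2$, let $(\mathcal P_*\mathcal V,\mathbb D)$ be stable, and let $h$ be as in Theorem 5.1. Then $\operatorname{Tr}G(h)=cR(h_{\det})$. For a constant $C>0$ depending only on $n$ and $\lambda$,*
$$\int|G(h)^\perp|^2\omega^n=C\int_X\Big(\frac{c_1(\mathcal P_*\mathcal V)^2}{2r}-\operatorname{ch}_2(\mathcal P_*\mathcal V)\Big)\omega_X^{n-2}.$$

We first dispose of the term $\partial\gamma$ in (3.4).

**Lemma 6.2.** *For every metric, $\partial\operatorname{Tr}\Theta=0$. For the metric $k$, we have $\int^*\partial\gamma\wedge\omega^{n-2}=0$.*

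*Proof.* Suppose $\lambda\ne0$. Then $\lambda\,\partial\operatorname{Tr}\Theta=-\operatorname{Tr}(\Theta\wedge\Theta)=0$. Also $\gamma=\bar\lambda^{-1}\operatorname{Tr}(\Theta\wedge\Theta^\dagger\wedge\Theta^\dagger)$, which is $O(\kappa^3)$ by property 2. It is integrable, so (3.2) applies.

Suppose $\lambda=0$. Then $\Theta=\theta$ is the Higgs field, and $\partial\gamma=-\partial\bar\partial Q$ with $Q=\operatorname{Tr}(\theta\wedge\theta^\dagger)$. Let $\vartheta_1,\dots,\vartheta_r$ be the multivalued eigenforms of $\theta$.

We claim that they are closed. Resolve a component of the compactified spectral variety so that the preimage of $H$ has normal crossings. The result is a compact Kähler manifold. By (4.1) and Lemma 3.4, the tautological form $\vartheta$ is, on local coverings, the sum of some $d\mathfrak a$ and a logarithmic form. So $d\vartheta$ is a global logarithmic $2$-form which is exact on the complement of the divisor. Global logarithmic forms inject into the cohomology of the complement ([De, Section 3.2]; see also [V, Section 8.4]). Hence $d\vartheta=0$.

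It follows that $\operatorname{Tr}\theta$ is closed. It also follows that $Q_0=\sum\vartheta_p\wedge\bar\vartheta_p$ is a closed current on $X\setminus H$, being a push-forward of closed forms.

For a matrix $S$ with eigenvalues $\zeta_p$, Henrici's inequality [He] states that
$$0\le|S|^2-\sum|\zeta_p|^2\le C_r\,|[S,S^*]| .$$
Apply it to $S=\theta(\xi)$ for unit vectors $\xi$. Property 2 then gives $|Q-Q_0|\le C\kappa^2$. Since $\partial\gamma=-\partial\bar\partial(Q-Q_0)$, we conclude by (3.2). ∎

*Proof of Theorem 6.1.* The formula for $\operatorname{Tr}G(h)$ follows from (3.3) and Lemma 6.2. Next,
$$\int^*\operatorname{Tr}G(h)^2\omega^{n-2}=\int^*\operatorname{Tr}G(k)^2\omega^{n-2}=c^2\int^*\operatorname{Tr}R(k)^2\omega^{n-2}=c^2\int\operatorname{Tr}R(k_0)^2\omega^{n-2}.$$
The first equality is Lemma 3.1 for the pair $(k,h)$, where $\operatorname{Tr}(s\Lambda G(h))=0$. The second is (3.4) with Lemma 6.2. The third is Lemma 3.1 for the pair $(k_0,k)$ and the $0$-connection $\bar\partial$, whose hypotheses hold by properties 1 and 4.

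By Lemma 3.3, subtracting the trace part gives
$$\int^*\operatorname{Tr}(G(h)^\perp)^2\omega^{n-2}=8\pi^2c^2\int_X\Big(\frac{c_1(\mathcal P_*\mathcal V)^2}{2r}-\operatorname{ch}_2(\mathcal P_*\mathcal V)\Big)\omega_X^{n-2}.$$
By (3.3), the $(1,1)$-part of $G(h)^\perp$ is skew-adjoint, and its $(2,0)$- and $(0,2)$-parts are adjoint to each other. The form is primitive because $h$ is Hermitian–Einstein. By the Hodge–Riemann relations, the integrand on the left is a positive multiple of $|G(h)^\perp|^2\omega^n$. ∎

## 7 Existence of pluri-harmonic metrics

We prove Theorem 2.2. Write $\mathcal P_*\mathcal V=\bigoplus\mathcal P_*\mathcal V_j$, with stable summands of slope zero.

**Pluri-harmonicity.** Suppose $n\ge2$. Theorem 6.1 and the Hodge index theorem give
$$\int\operatorname{ch}_2(\mathcal P_*\mathcal V_j)\,\omega_X^{n-2}\le\frac1{2\operatorname{rank}\mathcal V_j}\int c_1(\mathcal P_*\mathcal V_j)^2\,\omega_X^{n-2}\le0 .$$
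The left sides add up to zero, so equality holds throughout. In particular, $c_1(\mathcal P_*\mathcal V_j)=0$.

It therefore suffices to treat one stable summand, with $h_{\det}$ flat. Theorem 6.1 shows that the metric $h$ of Theorem 5.1 satisfies $G(h)=0$. If $n=1$, the same conclusion follows directly from $\mu=0$ and $\Lambda G(h)^\perp=0$.

**Adaptedness.** The metrics $h$ and $k_0$ differ by a factor of at most $\exp(C\kappa^2)$. As $\kappa^2=\phi^{2/5}$, this factor is $O(|z_1\cdots z_l|^{-\eta})$ for every $\eta>0$. Hence $\mathcal P^h_*E=\mathcal P^{k_0}_*E=\mathcal P_*\mathcal V$.

**Good wildness.** We have
$$\Theta_h-\Theta_{k_0}=-\lambda(\partial_h-\partial_k)-\lambda(\partial_k-\partial_{k_0}).$$
Each difference on the right has the form $e^{-s}\partial e^s$. Its norm is at most $\exp(C\kappa^2)\,\mathcal E(s)^{1/2}$, and $\mathcal E(s)$ is integrable for both pairs of metrics by Lemma 3.1.

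Combining this with (4.1), we see that the Higgs field $\Theta_h/c$ satisfies the hypothesis of Lemma 3.4 at every point of $H$, with irregular values $\mathfrak a_p/c$. That lemma gives the required splitting, indexed by a subset of the good set $c^{-1}\mathcal I$. It also shows that the eigenforms have polynomial growth. So the characteristic polynomial is meromorphic, and the spectral variety has analytic closure.

The harmonic bundle is therefore good wild. This completes the proofs of Theorems 2.2 and 1.1. ∎
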